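\documentclass{article}
\usepackage{natbib}
\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\RR}{\mathbf{R}}

\title{When is Closed Testing Admissible for a Fixed Family of Hypotheses?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study uniform improvements of simultaneous confidence bounds for false discovery proportions. The known criterion, that a closed testing procedure is admissible exactly when its local tests are, requires an improvement to work on all subfamilies of hypotheses at once. We remove this requirement, give a necessary and sufficient condition for admissibility in a fixed family, and resolve the condition in the standard models. For three or more normal means with any known covariance matrix, tested one-sidedly or two-sidedly, no procedure that is increasing in the test statistics is admissible, either for false discovery proportions or for familywise error. The only exception is that of three independent statistics at level $1/2$. For independent $p$-values we describe all admissible procedures: closed testing with Fisher's test is among them, but closed testing with Simes' test is admissible only for at most three hypotheses. Under arbitrary dependence, admissibility of the local tests is again necessary and sufficient. This proves a conjecture of Goeman, Hemerik and Solari about Holm's procedure.
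\end{abstract}

\section{Introduction}

Closed testing \citep{Marcus1976} turns tests of intersection hypotheses into control of the familywise error rate (FWER) and into simultaneous confidence bounds for false discovery proportions \citep{Genovese2006, Goeman2011}. \citet{Goeman2021} proved that every admissible method for such bounds is a closed testing procedure. They also obtained a converse for what they call monotone procedures. These are stacks containing one procedure for each subfamily of hypotheses, in which enlarging the family never strengthens a conclusion. A closed testing stack is admissible among stacks if and only if its local tests are admissible (their Theorem 3).

A data analyst has one family of hypotheses, and an improvement for that family need not extend to an improvement of the stack. \citet[Section 8]{Goeman2021} left the relation between the two kinds of admissibility as an open problem. They conjectured that many familiar procedures, in particular that of \citet{Holm1979} under arbitrary dependence, cannot be improved in a fixed family either.

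The closest later work is that of \citet{Clerico2026}, who characterize admissibility in a fixed family when the data are arbitrarily dependent e-values. Their results for dominated models take the admissible closed testing procedures as given, and they note that these remain to be identified. \citet{Tran2026} clarified which procedures can be written as closed testing procedures. For the false discovery rate, a closure principle and admissibility results for e-values are due to \citet{Xu2025} and \citet{Sun2026}. In the FWER literature, \citet{Lehmann2005} and \citet{Gordon2011} proved optimality properties of stepwise procedures among competitors that are monotone in the data, while \citet{Cohen2005} studied a different notion of admissibility, based on risk functions. Which procedures are admissible for a fixed family of normal means, or of $p$-values, if every valid competitor is allowed? We answer this question below.

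\section{Overview and main results}

We start in Section \ref{sec general} with a criterion that holds in every model. A procedure is admissible if and only if it is a closed testing procedure in which no effective test can be enlarged inside the region where all larger intersections are rejected (Theorem \ref{thm general}). This reduction is elementary. The work lies in deciding when such an enlargement exists, and the answer depends strongly on the model.

Our main result, Theorem \ref{thm normal} in Section \ref{sec normal}, concerns $m\geq 3$ normal means with known covariance. Call a procedure increasing if larger test statistics never lead to weaker conclusions. We show that an admissible increasing procedure exists if and only if $m=3$, $\alpha=1/2$ and the statistics are independent. The same holds for admissibility as a FWER procedure. At any conventional level, therefore, the step-down Dunnett procedure is admissible as a stack, while each of its members with three or more hypotheses is inadmissible.

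In Section \ref{sec indep} we take independent $p$-values with unrestricted alternatives. Here admissibility is equivalent to an identity between conditional sizes, and every procedure has an explicit admissible improvement or is admissible itself (Theorem \ref{thm indep}). Combination tests give admissible procedures. Simes' test does so if and only if $m\leq 3$.

In Section \ref{sec dep} we allow arbitrary or positive regression dependence. In these models the criterion of \citet{Goeman2021} is correct for each fixed family (Theorem \ref{thm dep}). Holm's procedure is admissible under arbitrary dependence, as conjectured, and remains so when the marginal distributions are normal. All proofs are in the Appendix.

\section{True discovery guarantees and closed testing} \label{sec setting}

Data $\XX$ have distribution $\PP\in\Omega$. We fix $0<\alpha<1$ and hypotheses $H_i\subseteq\Omega$, $i\in I=\{1,\ldots,m\}$. Let $I_0=I_0(\PP)$ index the true hypotheses, and let $H_S=\bigcap_{i\in S}H_i$. Random quantities are in boldface. A measurable subset of the sample space is called a region. It is \emph{null} if it has probability zero under every $\PP\in\Omega$, and it has \emph{level $\alpha$} on $H\subseteq\Omega$ if its probability is at most $\alpha$ under every $\PP\in H$. We identify tests with their rejection regions, and ignore null regions when comparing tests or procedures. A test of $H$ is admissible if no non-null region disjoint from it can be added without losing level $\alpha$ on $H$.

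A \emph{true discovery guarantee procedure}, briefly a procedure, gives bounds $\dd(S)\in\{0,\ldots,|S|\}$, depending on $\XX$, such that
\[
\PP\big(\dd(S)\leq |S\setminus I_0| \textrm{ for all } S\subseteq I\big)\geq 1-\alpha \qquad\textrm{for all } \PP\in\Omega.
\]
Equivalently, $1-\dd(S)/|S|$ is a simultaneous upper bound for the false discovery proportion of $S$. The procedure is \emph{admissible} if every procedure $\dd'\geq\dd$ equals $\dd$. A \emph{FWER procedure} is a random set $\RR$ with $\PP(\RR\cap I_0=\emptyset)\geq1-\alpha$ for all $\PP$. It is \emph{FWER-admissible} if every FWER procedure $\RR'\supseteq\RR$ equals $\RR$. If $\dd(S)=|S\cap\RR|$ is admissible, then $\RR$ is FWER-admissible.

A \emph{suite} $L$ consists of local tests $L_S$ of level $\alpha$ on $H_S$, for $S\subseteq I$, with $L_\emptyset=\emptyset$. Its closed testing procedure is
\[
\dd_L(S)=\min\{|S\setminus V|\colon V\subseteq I,\ \XX\notin L_V\}.
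\]
The \emph{effective tests} $F_S=\bigcap_{S\subseteq U\subseteq I}L_U$ form a suite with $\dd_F=\dd_L$. This suite is \emph{nested}, that is, $F_S\subseteq F_U$ for $S\subseteq U$. The following lemma is known; see \citet{Goeman2021} and, for this form of (b), \citet{Tran2026} and \citet[Proposition 4.1]{Clerico2026}.

\begin{lemma} \label{lem nested}
(a) For nested suites, $\dd_F\leq\dd_{F'}$ if and only if $F_S\subseteq F'_S$ for all $S$. (b) For any procedure $\dd$, the regions $F_V=\{\dd(U)>|U\setminus V| \textrm{ for some } U\subseteq I\}$ form a nested suite with $\dd_F\geq\dd$.
\end{lemma}

\section{Admissible procedures have saturated effective tests} \label{sec general}

For a nested suite $F$ and $S\neq\emptyset$, define the \emph{ceiling}
\[
C_S=\bigcap_{S\subsetneq U\subseteq I}F_U,
\]
where $C_I$ is the whole sample space. If $F$ comes from local tests $L$, then $C_S=\bigcap_{U\supsetneq S}L_U$ and $F_S=L_S\cap C_S$. We call $F_S$ \emph{saturated} if there is no non-null $G\subseteq C_S\setminus F_S$ such that $F_S\cup G$ has level $\alpha$ on $H_S$.

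\begin{theorem} \label{thm general}
A procedure is admissible if and only if it equals $\dd_F$ for a nested suite in which $F_S$ is saturated for every $S\neq\emptyset$. If $\Omega$ is dominated by a $\sigma$-finite measure, then for every procedure $\dd$ there is an admissible $\dd'\geq\dd$.
\end{theorem}

For $S=I$, saturation is admissibility of the local test of $H_I$. A stack has a member with $I=S$ for every $S$, which explains why the local tests decide admissibility of stacks. In a fixed family, $F_S$ fails to reject on $L_S\setminus C_S$, and the question is whether the error probability saved there can be spent on $C_S\setminus L_S$. That dominated models have admissible improvements is also contained in the work of \citet{Clerico2026}; we use the fact only to interpret the next result.

\section{Normal means: increasing procedures are not admissible} \label{sec normal}

Let $\XX\sim\PP_\theta=\mathcal N(\theta,\Sigma)$, with $\theta\in\mathbb R^m$ unknown and $\Sigma$ known and positive definite. We scale $\Sigma$ to have unit diagonal, and write $K=\Sigma^{-1}$. In the \emph{one-sided} problem, $H_i\colon\theta_i\leq0$ and $t_i(x)=x_i$. In the \emph{two-sided} problem, $H_i\colon\theta_i=0$ and $t_i(x)=|x_i|$. A region is \emph{increasing} if, along with $x$, it contains every $x'$ with $t_i(x')\geq t_i(x)$ for all $i$. A procedure is increasing if all regions $\{\dd(S)\geq k\}$ are increasing, and a FWER procedure is increasing if all regions $\{i\in\RR\}$ are. Examples are the procedures of Holm and Dunnett, fixed sequence testing, and every closed testing procedure whose local tests are monotone in the marginal $p$-values.

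\begin{theorem} \label{thm normal}
Let $m\geq3$. In both the one-sided and the two-sided problem, the following are equivalent:
\begin{enumerate}
\item[(a)] some increasing true discovery guarantee procedure is admissible;
\item[(b)] some increasing FWER procedure is FWER-admissible;
\item[(c)] $m=3$, $\alpha=1/2$ and $\Sigma$ is diagonal.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm general} admissible procedures exist in this model, so outside case (c) all of them fail to be increasing. To describe the exception, let $A_i=\{x\colon t_i(x)>z\}$, with $z$ such that $\PP_0(A_i)=\alpha$. The exceptional procedure rejects $H_1$ on $A_1\cap A_3$, $H_2$ on $A_2\cap A_1$, and $H_3$ on $A_3\cap A_2$. It rejects something with probability $3\alpha^2-2\alpha^3$ under $\PP_0$, and this equals $\alpha$ only at $\alpha=1/2$. The restriction to $m\geq3$ is needed as well.

\begin{prop} \label{prop two}
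In the one-sided problem with $m=2$, reject $H_i$ on $A_i\cap\{x_1+x_2>c\}$, with $c$ such that the probability of any rejection under $\PP_0$ is $\alpha$. For every $\Sigma$ and $\alpha$, this procedure is admissible in both senses.
\end{prop}

The proof of Theorem \ref{thm normal} rests on a separation property. We call a point $x$ \emph{free} for $(S,F)$ if $F\cup B$ has level $\alpha$ on $H_S$ for some open ball $B$ around $x$, and \emph{blocked} otherwise. A bar denotes closure.

\begin{lemma} \label{lem sep}
Let $i\in S$, and let $F$ be an open increasing region with $D=A_i\setminus\bar F\neq\emptyset$ and $F\subseteq A_i$. If $x$ is blocked for $(S,F)$, then there is a $\theta\neq0$ with $\theta_i=0$ and $\PP_\theta\in H_S$ such that $w=K\theta$ satisfies
\[
w^\top y\leq w^\top x\qquad\textrm{for all } y\in D.
\]
\end{lemma}

The idea of sending the parameter to infinity along the normal of a half-space goes back to \citet{Birnbaum1955} and \citet{Stein1956}. To see how the lemma is used, take Holm's procedure for three one-sided hypotheses, $S=\{1\}$, and let $F$ be the interior of the region where $H_1$ is rejected. Let $z'$ be the critical value at level $\alpha/2$. Then $D$ contains all $y$ with $z<y_1<z'$ and $y_2<z'$, whatever $y_3$ is, which forces $w_3=0$. By symmetry $w_2=0$, and so $\theta^\top K\theta=\theta^\top w=0$. Hence no point is blocked, and we may also reject $H_1$ on a small ball on which $H_2$ and $H_3$ are already rejected. The proof of the theorem shows that every increasing procedure, however asymmetric, either has a defect of this kind or is the exception above.

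\citet[Section B]{Goeman2021} improved fixed sequence testing when there is a known bound on the power of each test, and expected that no improvement exists without such a bound. By Theorem \ref{thm normal} it does exist for three or more normal means, where power can be arbitrarily close to one. Their expectation is correct in the larger model of the next section.

\section{Independent $p$-values: an explicit criterion} \label{sec indep}

Let $\Omega$ consist of all distributions of independent $\pp_1,\ldots,\pp_m$ on $[0,1]$ that have densities, and let $H_i$ state that $\pp_i$ is uniform. For $y\in[0,1]^{I\setminus S}$, the \emph{section} of a region $G$ at $y$ is $\{p_S\colon(p_S,y)\in G\}$, and $\lambda_y(G)$ is its Lebesgue measure.

Given a nested suite $F$, we define a new suite in order of decreasing $|S|$ by
\begin{equation} \label{eq fill}
F'_S=F_S\cup\Big\{p\in C'_S\colon \sum_{i\in S}p_i\leq\tau_S(p_{I\setminus S})\Big\}.
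\end{equation}
Here $C'_S=\bigcap_{U\supsetneq S}F'_U$, and $\tau_S(y)$ is the largest value in $[0,|S|]$ that gives $\lambda_y(F'_S)\leq\alpha$, or 0 if there is none.

\begin{theorem} \label{thm indep}
For a nested suite $F$, the procedure $\dd_F$ is admissible if and only if, for every $S\neq\emptyset$ and almost every $y$,
\begin{equation} \label{eq cond}
\lambda_y(F_S)=\min\{\alpha,\lambda_y(C_S)\}.
\end{equation}
The procedure $\dd_{F'}\geq\dd_F$ defined by (\ref{eq fill}) is always admissible.
\end{theorem}

Suppose that each $L_S$ depends on $p_S$ only and has size exactly $\alpha$. Since $F_S=L_S\cap C_S$, condition (\ref{eq cond}) then says that the tests do not cross: almost every section of $C_S$ either contains that of $L_S$ or is contained in it, up to a null set. The test of \citet{Simes1986} rejects $H_S$ if, for some $k$, at least $k$ of the $p_i$, $i\in S$, are at most $k\alpha/|S|$. It has size exactly $\alpha$ in this model.

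\begin{corollary} \label{cor indep}
(a) Closed testing is admissible for every $m$ if its local tests have size exactly $\alpha$ and are of the form $\{\sum_{i\in S}h_i(p_i)\geq c_S\}$, with real functions $h_i$ on $(0,1)$. The same holds for size $\alpha$ tests $\{\min_{i\in S}p_i\leq c_S\}$, and for fixed sequence testing. (b) Closed testing with Simes local tests is admissible if and only if $m\leq3$.
\end{corollary}

Part (a) covers the tests of Fisher and Stouffer, and the harmonic mean with exact critical values. The improvement in (b) can be simple. Let $m=4$ and $\alpha=0.05$. For a triple $S$, replace the Simes test of $H_S$ by the Simes test of $H_I$ whenever the remaining $p$-value lies in $(\alpha/2,3\alpha/4]$. Given that $p$-value, the new test has size at most $3\alpha/4+3(3\alpha/4)^2+\alpha^3<0.042$, so it is valid, and no effective test shrinks. At $p=(0.035,0.035,0.035,0.9)$ the bound for the number of true discoveries in $\{1,2,3\}$ rises from 1 to 2.

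If the local tests are decreasing in the $p$-values, then by induction every $F'_S$ in (\ref{eq fill}) is decreasing in $p_S$ for fixed $p_{I\setminus S}$. The improvement is then also valid for null $p$-values that are stochastically larger than uniform.

\section{Dependent $p$-values: admissible local tests suffice} \label{sec dep}

Now let $H_i$ state that $\PP(\pp_i\leq u)\leq u$ for all $u\in[0,1]$. Under \emph{arbitrary dependence}, $\Omega$ consists of all distributions on $[0,1]^I$. Under \emph{positive regression dependence} (PRDS), it consists of those for which $\PP(\pp\in G\mid\pp_i=u)$ is nondecreasing in $u$ for every $i\in I_0$ and every coordinatewise increasing region $G$. Simes' test is valid under PRDS \citep{Benjamini2001}.

\begin{theorem} \label{thm dep}
Let each $L_S$ depend on $p_S$ only, and in the PRDS model let it be decreasing. In either model, $\dd_L$ is admissible if and only if $L_S$ is admissible for every $S\neq\emptyset$. Under arbitrary dependence, every admissible procedure is of this form.
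\end{theorem}

The reason is that the non-null $p$-values may vanish exactly when $L_S$ rejects, so that nothing is saved on $L_S\setminus C_S$. Theorem \ref{thm dep} is a counterpart for $p$-values of the e-value results of \citet{Clerico2026}.

\begin{corollary} \label{cor dep}
For every $m$, Holm's procedure is admissible under arbitrary dependence, and closed testing with Simes local tests is admissible under PRDS.
\end{corollary}

No symmetry or monotonicity is asked of competitors here. The result for Holm's procedure also does not depend on alternatives with an atom at zero.

\begin{prop} \label{prop holm}
For each $i$, let $\mathcal M_i$ be a class of distributions on $[0,1]$ with densities. Let $\mathcal M_i$ contain the uniform distribution, and a distribution $M_i$ with almost everywhere positive density and $M_i([0,\alpha/m])>\alpha$. If $\Omega$ consists of all joint distributions with $i$th marginal in $\mathcal M_i$ for every $i$, then Holm's procedure is admissible.
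\end{prop}

In particular, Holm's procedure is admissible for normal test statistics with an unknown, arbitrary copula. Theorem \ref{thm normal} shows that this fails once the copula is known and Gaussian, for $m\geq3$.

\section{Discussion}

The relation between admissibility of a stack and admissibility of its members is a property of the model. The two agree for arbitrarily dependent $p$-values. For independent $p$-values they differ when the local tests cross. For three or more normal means, apart from one exception, no increasing member is admissible. Closed testing with Simes' test shows all three behaviours: it is admissible under PRDS, admissible under independence only for $m\leq3$, and inadmissible already for three independent normal statistics.

We do not recommend the improvements constructed for normal means. They may be very small, and they can reject a hypothesis at an unremarkable value of its own statistic. In this they resemble the tests of \citet{Berger1989}, which were criticized by \citet{Perlman1999}. The practical message of Theorem \ref{thm normal} is that admissibility cannot be demanded together with monotonicity in the data. Results that restrict the competitors, such as those of \citet{Lehmann2005} and \citet{Goeman2021}, need some restriction of this kind to single out increasing procedures. The improvement of Simes-based closed testing under independence is of more practical interest, but we have no fast algorithm for (\ref{eq fill}).

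We have not treated unknown covariance matrices or non-normal exponential families, and we have not classified the two-sided problem with $m=2$. Theorem \ref{thm general} applies to these problems, but saturation remains to be worked out for them.

\appendix

\section{Proofs for the general model}

\begin{proof}[Proof of Lemma \ref{lem nested}]
For nested $F$ we have $\dd_F(S)>0$ if and only if $\XX\in F_S$. Since enlarging the regions cannot decrease $\dd_F$, this gives (a). The regions in (b) are nested, and $F_\emptyset=\emptyset$. If $\PP\in H_V$, then $F_V\subseteq F_{I_0}$, and $F_{I_0}$ is the event that some bound of $\dd$ is wrong. So $F_V$ has level $\alpha$. If $\XX\notin F_V$, then $\dd(S)\leq|S\setminus V|$ for all $S$, whence $\dd\leq\dd_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
By Lemma \ref{lem nested}, an admissible procedure equals $\dd_F$ for some nested $F$. If $F_S$ is not saturated, replacing it by $F_S\cup G$ gives a nested suite, since $G\subseteq C_S$. By Lemma \ref{lem nested}(a) this is a strict improvement.

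Conversely, suppose that $\dd_F$ is strictly improved. By Lemma \ref{lem nested} there is a nested suite $F'$ with $F'_S\supseteq F_S$ for all $S$, and with $F'_S\setminus F_S$ non-null for some $S$. Take such an $S$ that is maximal under inclusion. Up to null regions, $F'_S\subseteq F'_U=F_U$ for all $U\supsetneq S$. Thus $G=(F'_S\cap C_S)\setminus F_S$ is non-null, and $F_S$ is not saturated.

For the last claim, let $\mu$ be a finite dominating measure and let $\dd\leq\dd_F$ with $F$ nested. We construct $F'_S$ in order of decreasing $|S|$. Put $G_0=F_S\subseteq C'_S$. Among the regions of level $\alpha$ on $H_S$ that lie between $G_{n-1}$ and $C'_S$, choose $G_n$ with $\mu$-measure within $1/n$ of the supremum. Then $F'_S=\bigcup_nG_n$ has level $\alpha$. Any region that can be added to it within $C'_S$ has $\mu$-measure at most $1/n$ for every $n$, so $F'_S$ is saturated.
\end{proof}

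\section{Proofs for normal means}

In the two-sided problem we delete the coordinate hyperplanes from the sample space. Null regions are those of Lebesgue measure zero. We write $e_j$ for the $j$th unit vector, and use two elementary facts.

First, the interior of an increasing region is increasing, and its boundary is null, because in the coordinates $t$ each line in direction $(1,\ldots,1)$ meets the boundary at most once. An open increasing region $F$ is the interior of its closure: below any interior point of $\bar F$ lies a point of $F$. Hence an open set that is contained in $F$ up to a null set is contained in $F$. Inclusions between open sets below are therefore exact.

Second, for $J\subseteq I$ let $F^{+J}$ be the set of points that agree outside $J$ with some point of $F$. If $F$ is open and increasing, then so is $F^{+J}$. If moreover $F$ has level $\alpha$ on $H_{I\setminus J}$, then taking $\theta=n\sum_{j\in J}e_j$ with $n\to\infty$ gives
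\begin{equation} \label{eq limit}
\PP_0(F^{+J})=\lim_n\PP_0(\XX+\theta\in F)\leq\alpha.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem sep}]
Let $B_n$ be the ball of radius $1/n$ around $x$. As $x$ is blocked, there are $\theta^n$ with $\PP_{\theta^n}\in H_S$ and
\begin{equation} \label{eq slack}
\PP_{\theta^n}(B_n)>\alpha-\PP_{\theta^n}(F)=\{\alpha-\PP_{\theta^n}(A_i)\}+\PP_{\theta^n}(D).
\end{equation}
The left-hand side tends to zero, since the densities are uniformly bounded. Both terms on the right are non-negative, so both tend to zero. The first gives $\theta^n_i\to0$. The second gives $\|\theta^n\|\to\infty$, since $\PP_\theta(D)$ is positive and continuous in $\theta$. Along a subsequence, $\theta^n/\|\theta^n\|$ converges to some $\theta\neq0$ with $\theta_i=0$ and $\PP_\theta\in H_S$. Let $w=K\theta$.

Suppose that $w^\top y>w^\top x$ for some $y\in D$. Choose balls $B'\subseteq D$ around $y$ and $B''$ around $x$ with $\inf_{B'}w^\top(\cdot)>\sup_{B''}w^\top(\cdot)$. The density of $\PP_{\theta^n}$ with respect to $\PP_0$ at $v$ is proportional to $\exp(v^\top K\theta^n)$, so $\PP_{\theta^n}(B')/\PP_{\theta^n}(B'')\to\infty$. Since eventually $B_n\subseteq B''$, this contradicts (\ref{eq slack}).
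\end{proof}

We record three consequences, in the setting of Lemma \ref{lem sep}.
\begin{enumerate}
\item[(S1)] Every point of $D$ is free. Indeed, $D$ is open and $w\neq0$.
\item[(S2)] In the one-sided problem, $w_l\geq0$ for $l\neq i$. Indeed, a point stays in $D$ when its $l$th coordinate is decreased.
\item[(S3)] If some $x$ is blocked, there is a $j\notin S$ with $\theta_jw_j>0$ and $F^{+\{j\}}=A_i$. Indeed, $\sum_l\theta_lw_l=\theta^\top K\theta>0$, while the terms with $l\in S$ are at most zero, by (S2) in the one-sided case. This gives $j$. The open set $\{y\in A_i\colon w^\top y>w^\top x\}$ misses $D$, so it lies in $F$. Any point of $A_i$ can be moved into this set by changing its $j$th coordinate.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm normal}: (a) or (b) implies (c)]
In case (a), let $F$ be the nested suite of Lemma \ref{lem nested}(b). Its regions are increasing, $\dd=\dd_F$ by admissibility, and we replace the regions by their interiors. In case (b), let $R_k$ be the interior of $\{k\in\RR\}$, and let $F_S=\bigcup_{k\in S}R_k$. In both cases we have a nested suite of open increasing regions. By (\ref{eq limit}) with $J=I\setminus\{i\}$, we have $F_{\{i\}}\subseteq A_i$. We say that $x$ is free or blocked for $S$ if it is so for $(S,F_S)$. Points of $F_S$ are free for $S$. Admissibility, in either sense, implies:
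\begin{enumerate}
\item[(A)] every $x\notin\bar F_{\{i\}}$ is blocked for some $S\ni i$.
\end{enumerate}
Otherwise one small ball could be added to all $F_S$ with $S\ni i$, giving additional rejections of $H_i$.

\medskip\noindent\emph{Step 1: a permutation.} Fix $i$. Each $F_S$ that is not contained in $A_i$ has a point with $t_i<z$. Taking coordinatewise maxima of $t$, we find one $x$ with $t_i(x)<z$ that lies in all these $F_S$. By (A), $x$ is blocked for some $S\ni i$, and necessarily $F_S\subseteq A_i$. If $F_S=A_i$, then $A_i\subseteq F_I$, so $F_I=A_i$ because $\PP_0(F_I)\leq\alpha$. If not, (S3) gives a $j\notin S$ with $A_i=F_S^{+\{j\}}\subseteq F_{I\setminus\{j\}}^{+\{j\}}$, and (\ref{eq limit}) forces equality. Thus either $F_I=A_i$, or we can choose $\sigma i\neq i$ with
\begin{equation} \label{eq sigma}
F_{I\setminus\{\sigma i\}}^{+\{\sigma i\}}=A_i.
\end{equation}
By (\ref{eq sigma}), $\sigma$ is injective where it is defined.

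Suppose that $F_I\subseteq A_i$ for some $i$. Then $\sigma k$ is defined for all $k\neq i$. Since $m\geq3$, some $k\neq i$ has $\sigma k\neq i$, and (\ref{eq sigma}) gives $A_k\subseteq A_i^{+\{\sigma k\}}=A_i$, which is false. So $F_I$ is contained in no $A_i$, and therefore contains no $A_i$. It follows that $\sigma$ is a permutation of $I$ without fixed points, and that the open sets
\[
D_i=A_i\setminus\bar F_I,\qquad E_i=\{x\in F_I\colon t_i(x)<z\}
\]
are non-empty for every $i$.

\medskip\noindent\emph{Step 2: every $x\in E_i$ is blocked for $I\setminus\{\sigma i\}$.} In case (a) this is saturation: $F_I$ is the ceiling of $F_{I\setminus\{\sigma i\}}$, and the latter region lies in $A_i$ by (\ref{eq sigma}).

In case (b), (\ref{eq sigma}) gives $R_k\subseteq A_i$ whenever $k\neq\sigma i$. Take a point with $t_i>z$ and all other $t_l<z$. By (\ref{eq sigma}), changing its coordinate $\sigma i$ moves it into some $R_l$ with $l\neq\sigma i$, and $l=i$ because $R_l\subseteq A_l$. Hence $R_i\not\subseteq A_k$ for $k\notin\{i,\sigma i\}$, which forces $i=\sigma k$ for such $k$. Every pair of indices is thus of the form $\{i,\sigma i\}$. So $m(m-1)/2\leq m$, that is, $m=3$, and $\sigma$ is a cycle. Label the hypotheses so that
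\begin{equation} \label{eq label}
\sigma1=3,\qquad\sigma2=1,\qquad\sigma3=2.
\end{equation}
Then $R_i\subseteq A_i\cap A_{\sigma i}$. A point $x\in E_1$ lies in $R_3$, so it is free for $\{2,3\}$ and $I$. It also lies in $A_2\setminus\bar R_2$, so it is free for $\{2\}$ by (S1). By (A) it is blocked for $\{1,2\}$. The cases $i=2,3$ follow by cyclic symmetry.

From here on, (a) and (b) are treated together. Since $D_i\subseteq A_i\setminus\bar F_{I\setminus\{\sigma i\}}$, Lemma \ref{lem sep} gives, for each $x\in E_i$, a $\theta\neq0$ with $\theta_i=0$ and $\PP_\theta\in H_{I\setminus\{\sigma i\}}$ such that $w=K\theta$ satisfies
\begin{equation} \label{eq star}
w^\top y\leq w^\top x\qquad\textrm{for all } y\in D_i.
\end{equation}
Our next aim is to show that
\begin{equation} \label{eq order}
t_{\sigma i}(y)\leq t_{\sigma i}(x)\qquad\textrm{for all } y\in D_i,\ x\in E_i.
\end{equation}

\medskip\noindent\emph{Step 3, one-sided problem.} By (S2) and (S3), the vectors in (\ref{eq star}) satisfy
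\[
\theta_i=0,\qquad\theta_{\sigma i}>0,\qquad\theta_l\leq0\ \ (l\neq\sigma i),\qquad w_l\geq0\ \ (l\neq i).
\]
Call such $\theta$ of type $i$. We claim that if $i\neq k$ and $i\neq\sigma k$, then $k=\sigma i$ and $\Sigma_{ik}\geq0$. Suppose not. Put $\beta=1$ if $k\neq\sigma i$. Otherwise $\Sigma_{ik}<0$, and we put $\beta=0$. Let
\[
u=e_i-\beta e_k+\varepsilon(e_{\sigma i}-e_{\sigma k}),\qquad v=\Sigma u.
\]
As $|\Sigma_{ik}|<1$, we have $v_i>0$ and $v_k<0$ for small $\varepsilon>0$. Since $w^\top v=\theta^\top u$ and $\sigma i\neq\sigma k$,
\begin{align*}
w^\top v&=-\beta\theta_k+\varepsilon(\theta_{\sigma i}-\theta_{\sigma k})>0&&\textrm{for $\theta$ of type $i$},\\
w^\top v&=\theta_i+\varepsilon(\theta_{\sigma i}-\theta_{\sigma k})<0&&\textrm{for $\theta$ of type $k$}.
\end{align*}
Fix $x^0\in E_i$, with its vector $w$ from (\ref{eq star}), and fix $y\in D_k$. For large $r$, the point $x=y+rv$ has $x_i>z$, $x_k<z$ and $w^\top x>w^\top x^0$. By (\ref{eq star}), a neighbourhood of $x$ lies in $A_i\setminus D_i\subseteq\bar F_I$. So $x\in F_I$, and hence $x\in E_k$. Now (\ref{eq star}) for $k$ gives a $\tilde\theta$ of type $k$ with $r(K\tilde\theta)^\top v=(K\tilde\theta)^\top(x-y)\geq0$. This contradiction proves the claim.

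By the claim every pair is of the form $\{i,\sigma i\}$. So $m=3$, $\sigma$ is a cycle, and all entries of $\Sigma$ are non-negative. Let $k=\sigma i$, let $l$ be the third index, and take $\theta$ of type $i$. From $0\leq w_l=K_{lk}\theta_k+K_{ll}\theta_l$ we obtain $K_{lk}\geq0$. As $i$ varies, this shows that all entries of $K$ are non-negative too. Therefore $0=(\Sigma K)_{ik}\geq\Sigma_{ik}K_{kk}$, and $\Sigma$ is the identity. Then $w=\theta$, so a vector of type $i$ is a positive multiple of $e_{\sigma i}$, and (\ref{eq star}) becomes (\ref{eq order}).

\medskip\noindent\emph{Step 3, two-sided problem.} Write $j=\sigma i$. Now $\theta$ in (\ref{eq star}) is a multiple of $e_j$. The sets $D_i$ and $E_i$ are invariant under sign changes of coordinates, so
\begin{equation} \label{eq abs}
0<\sum_l|K_{jl}|\,|y_l|\leq|(Kx)_j|\qquad\textrm{for all } y\in D_i,\ x\in E_i.
\end{equation}
If $K_{jl}\neq0$ for some $l\notin\{i,j\}$, we could make $(Kx)_j=0$ by choosing $|x_l|$ and $|x_j|$ large, without leaving $E_i$. Hence
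\begin{equation} \label{eq zero}
K_{\sigma i,l}=0\qquad\textrm{for } l\notin\{i,\sigma i\}.
\end{equation}
Choose the sign of $x_i$ so that the two remaining terms of $(Kx)_j$ do not have the same sign. Then (\ref{eq abs}) gives
\[
K_{jj}|y_j|+|K_{ji}|\,|y_i|\leq\max\{K_{jj}|x_j|,\ |K_{ji}|\,|x_i|\}.
\]
As $|y_i|>z>|x_i|$ and $y_j\neq0$, the maximum is attained by the first term, and (\ref{eq order}) follows.

\medskip\noindent\emph{Step 4: $F_I$ is the majority region.} Let $c_{\sigma i}=\sup_{D_i}t_{\sigma i}$, which is finite by (\ref{eq order}) and positive in the two-sided case. Define
\[
U_i=\{t_i>z,\ t_{\sigma i}>c_{\sigma i}\},\qquad V_i=\{t_i<z,\ t_{\sigma i}<c_{\sigma i}\}.
\]
The open set $U_i\subseteq A_i$ misses $D_i$, so $U_i\subseteq F_I$. By (\ref{eq order}), $V_i$ misses $F_I$. Thus $U_i\cap V_k=\emptyset$ for all $i,k$, and any two pairs $\{i,\sigma i\}$ and $\{k,\sigma k\}$ must intersect. So $\sigma$ has a single cycle, of length three. In the two-sided case (\ref{eq zero}) now shows that $\Sigma$ is diagonal; in the one-sided case we knew this already.

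For $k=\sigma i$, disjointness of $U_i$ and $V_k$ gives $c_k\geq z$, and disjointness of $U_k$ and $V_i$ gives $c_k\leq z$. So all $c_k$ equal $z$, and $F_I$ is the region where at least two of the $t_i$ exceed $z$. Hence $\PP_0(F_I)=3\alpha^2-2\alpha^3\leq\alpha$, which means $\alpha\leq1/2$.

\medskip\noindent\emph{Step 5: $\alpha=1/2$.} Suppose $\alpha<1/2$, and use the labelling (\ref{eq label}). Take $x$ with $t_1(x)<z$, $t_3(x)<z$ and $t_2(x)>z$. It is free for $I$, since $\PP_\theta(F_I)\leq\PP_0(F_I)<\alpha$ on $H_I$. It lies in $A_2\setminus\bar F_I$, so it is free for $\{2\}$ and $\{2,3\}$ by (S1). If it were blocked for $\{1,2\}$, the vector $w=\theta$ of Lemma \ref{lem sep} would be a multiple of $e_3$, by (S2) in the one-sided case. But $D_1=\{t_1>z,\,t_2<z,\,t_3<z\}$ has points with third coordinate on either side of $x_3$. So $x$ is free for $\{1,2\}$ as well, contradicting (A).
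\end{proof}

For the positive results we need a converse of Lemma \ref{lem sep}.

\begin{lemma} \label{lem tilt}
Let $i\in S$ and $F\subseteq A_i$, and let $G$ be disjoint from $F$. Suppose that $\theta_S=0$, that $w=K\theta$ satisfies $w^\top y\leq c$ on $A_i\setminus F$, and that $\{x\in G\colon w^\top x>c\}$ is non-null. Then $F\cup G$ does not have level $\alpha$ on $H_S$.
\end{lemma}

\begin{proof}
We have $\PP_{r\theta}(F\cup G)=\alpha+\PP_{r\theta}(G)-\PP_{r\theta}(A_i\setminus F)$. The last difference is a positive multiple of
\[
\int_Ge^{r(w^\top x-c)}\,d\PP_0(x)-\int_{A_i\setminus F}e^{r(w^\top y-c)}\,d\PP_0(y).
\]
As $r\to\infty$ the first integral diverges, while the second is at most one.
\end{proof}

In the next two proofs, $R_i$ is the region where $H_i$ is rejected and $F_S=\bigcup_{i\in S}R_i$, so that $\dd_F(S)=|S\cap\RR|$. It suffices to check that $F$ is a suite of saturated tests. In both cases $F_I$ is increasing with $\PP_0(F_I)=\alpha$, so it has level $\alpha$ on $H_I$ and is saturated.

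\begin{proof}[Proof of Theorem \ref{thm normal}: (c) implies (a) and (b)]
Let $R_i=A_i\cap A_{\sigma i}$, with $\sigma$ as in (\ref{eq label}). By cyclic symmetry we need only consider $S=\{1\}$ and $S=\{1,2\}$. Both regions lie in $A_1$, so they have level $\alpha$. We have $F_{\{1\}}=F_{\{1,2\}}\cap F_{\{1,3\}}=C_{\{1\}}$, so $F_{\{1\}}$ is saturated. Further, $t_3\leq z$ on $A_1\setminus F_{\{1,2\}}$, and $t_3>z$ on $F_I\setminus F_{\{1,2\}}$. Lemma \ref{lem tilt}, with $c=z$ and $\theta=e_3$ (or $\theta=\pm e_3$ in the two-sided case), shows that $F_{\{1,2\}}$ is saturated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop two}]
The constant $c$ exists by continuity, since $\PP_0(A_1\cup A_2)>\alpha$. Let $\rho=\Sigma_{12}$ and $\theta=(1-\rho^2)e_2$. Then $w^\top x=x_1+x_2-(1+\rho)x_1$. This is at most $c-(1+\rho)z$ on $A_1\setminus R_1$, and larger than that value on $F_I\setminus R_1$. By Lemma \ref{lem tilt}, $F_{\{1\}}$ is saturated, and so is $F_{\{2\}}$ by symmetry.
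\end{proof}

\section{Proofs for $p$-values}

\begin{proof}[Proof of Theorem \ref{thm indep}]
A region $G$ has level $\alpha$ on $H_S$ if and only if $\lambda_y(G)\leq\alpha$ for almost every $y$. Sufficiency is Fubini's theorem. For necessity, let $\pp_{I\setminus S}$ be uniform on an arbitrary box, and apply Lebesgue's differentiation theorem.

Suppose that (\ref{eq cond}) holds and that $G\subseteq C_S\setminus F_S$ is non-null. For a non-null set of $y$ we have $\lambda_y(G)>0$, hence $\lambda_y(F_S)<\lambda_y(C_S)$, hence $\lambda_y(F_S)=\alpha$ and $\lambda_y(F_S\cup G)>\alpha$. So $F_S$ is saturated, and $\dd_F$ is admissible by Theorem \ref{thm general}.

In (\ref{eq fill}) we have $F_S\subseteq C_S\subseteq C'_S$. As $\tau$ runs through $[0,|S|]$, the measure of the section increases continuously from $\lambda_y(F_S)$ to $\lambda_y(C'_S)$, and it is measurable in $y$. So $\tau_S$ is measurable, and $F'$ is a nested suite that satisfies (\ref{eq cond}). Thus $\dd_{F'}$ is admissible. If $\dd_F$ is admissible, then $F=F'$ up to null regions, so $F$ satisfies (\ref{eq cond}).
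\end{proof}

\begin{proof}[Proof of Corollary \ref{cor indep}]
(a) For $U\supseteq S$, a section of $L_U$ is obtained by thresholding the statistic that defines $L_S$, where we allow the empty and the full region. The same then holds for the section of $C_S$, so it does not cross $L_S$. For fixed sequence testing the statistic is $p_{\min S}$.

(b) Let $p_{(1)}\leq p_{(2)}\leq\cdots$ be the ordered $p$-values in $S$. We say that a test has thresholds $(l_1,l_2,\ldots)$ if it rejects when $p_{(k)}\leq l_k$ for some $k$. For $S=I$ the condition holds, and for singletons all sections are intervals starting at zero. This leaves, for $m\leq3$, the case $m=3$ and $|S|=2$. There $L_S$ has thresholds $(\alpha/2,\alpha)$. The section of $C_S$ is everything if $y\leq\alpha/3$. It has thresholds $(2\alpha/3,\alpha)$ if $\alpha/3<y\leq2\alpha/3$, thresholds $(\alpha/3,\alpha)$ if $2\alpha/3<y\leq\alpha$, and thresholds $(\alpha/3,2\alpha/3)$ if $y>\alpha$. None of these crosses $L_S$.

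Let $m\geq4$, $|S|=m-1$ and $2\alpha/m<y<3\alpha/m$. The section of $C_S$ has thresholds $(\alpha/m,3\alpha/m,4\alpha/m,\ldots,\alpha)$. Points with $\alpha/m<p_{(1)}<\alpha/(m-1)$ and $p_{(2)}>\alpha$ lie in $L_S$ but not in the section. Points with $2\alpha/(m-1)<p_{(1)}\leq p_{(2)}<3\alpha/m$ and $p_{(3)}>\alpha$ lie in the section but not in $L_S$. Both sets have positive measure, the second because $m>3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dep}]
Both models contain all point masses, so only the empty region is null. We use the following observation. Let $\PP\in H_S$ and $\mathbf q=(\pp_S,g(\pp_S))$. Under arbitrary dependence, the law of $\mathbf q$ is in $H_S$ for every measurable $g$. Under PRDS it is in $H_S$ if $g$ is constant, or if $g$ is nondecreasing and each of its coordinates takes at most one non-zero value. Indeed, preimages of increasing regions are increasing, which gives the PRDS property for $i\in S$. A coordinate $j\notin S$ can satisfy $H_j$ only by being almost surely constant, and then the property is vacuous.

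Suppose that all $L_S$ are admissible. Then $L_U\supseteq\{p_j=0\}$ for $j\in U$, since this region has probability zero under $H_U$. Suppose that $x\in C_S\setminus F_S$ can be added to $F_S$. Note that $x\notin L_S$. For $\PP\in H_S$, let $g(\pp_S)=0$ on $L_S$ and $g(\pp_S)=x_{I\setminus S}$ otherwise. If $\pp\in L_S$ then $\mathbf q\in F_S$, and if $\pp=x$ then $\mathbf q=x$. Hence
\[
\PP(\pp\in L_S\cup\{x\})\leq\PP(\mathbf q\in F_S\cup\{x\})\leq\alpha,
\]
contradicting admissibility of $L_S$. So every $F_S$ is saturated.

Next, let $\dd_F$ be any admissible procedure, with $F$ nested. Adding $\bigcup_{j\in U}\{p_j=0\}$ to each $F_U$ gives a nested suite, so these regions were included already. Consequently $(x_S,0)\in C_S$ for every $x_S$. Suppose that $\dd_F=\dd_L$ and that $L_S$ is not admissible, so that some $x\notin L_S$ can be added to it. Taking $g=x_{I\setminus S}$ shows that $L_S\cup\{p_S=x_S\}$ has level $\alpha$. Then $(x_S,0)\in C_S\setminus F_S$ can be added to $F_S$, contradicting saturation.

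Finally, under arbitrary dependence, let $\Pi$ be the projection of $F_S$ on the coordinates in $S$. The projection of a Borel set is universally measurable, and by the Jankov--von Neumann theorem \citep[Theorem 18.1]{Kechris1995} there is a universally measurable $g$ with $(x_S,g(x_S))\in F_S$ for all $x_S\in\Pi$. Hence $\PP(\pp_S\in\Pi)\leq\alpha$ for all $\PP\in H_S$. For $x_S\in\Pi$ the region $F_S\cup\{(x_S,0)\}$ therefore has level $\alpha$, so $(x_S,0)\in F_S$ by saturation. Thus $\Pi=\{x_S\colon(x_S,0)\in F_S\}$ is Borel, and $L_S=\{p_S\in\Pi\}\supseteq F_S$ is a valid local test. We get $\dd_L\geq\dd_F$, with equality by admissibility.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor dep}]
Holm's procedure is closed testing with $L_S=\{\min_{i\in S}p_i\leq\alpha/s\}$, where $s=|S|$. For either suite, let $x\notin L_S$, so that $x_i>\alpha/s$ for all $i\in S$. By Theorem \ref{thm dep} it suffices to find a $\PP\in H_S$ with $\PP(L_S)=\alpha$ and $\PP(\{x\})>0$. We take $\pp_{I\setminus S}=x_{I\setminus S}$.

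For the Bonferroni test, for each $i\in S$ give mass $\alpha/s$ to the point with $p_i=\alpha/s$ and $p_l=1$ for $l\in S\setminus\{i\}$. Give mass $\min\{1-\alpha,\min_{i\in S}x_i-\alpha/s\}$ to $x_S$, and the remaining mass to $(1,\ldots,1)$.

For Simes' test, let $\mathbf u_i$, $i\in S$, be independent uniforms, and let $a_i$ be the largest number $k\alpha/s$, $1\leq k\leq s$, that is strictly below $x_i$. Put $\pp_i=x_i$ if $a_i<\mathbf u_i\leq x_i$, and $\pp_i=\mathbf u_i$ otherwise. The $\pp_i\geq\mathbf u_i$ are independent, and $\pp_i\leq k\alpha/s$ if and only if $\mathbf u_i\leq k\alpha/s$, for all $k\leq s$. So Simes' test rejects with probability $\alpha$, and $x$ is an atom.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop holm}]
Let $s=|S|$, and let $G\subseteq C_S\setminus F_S$ have $\PP(G)>0$ for some $\PP\in\Omega$. On $G$ we have $p_i>\alpha/s$ for all $i\in S$. We construct a distribution that gives $F_S\cup G$ probability above $\alpha$, with \emph{target} marginals that are uniform for $i\in S$ and equal to $M_j$ for $j\notin S$.

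For $i\in S$, let $\nu_i$ be the product distribution under which $p_i$ is uniform on $[0,\alpha/s]$, the other coordinates in $S$ are uniform on $(\alpha/s,1]$, and $p_j$ follows $M_j$ conditioned on $[0,\alpha/m]$ for $j\notin S$. The measure $\nu=(\alpha/s)\sum_{i\in S}\nu_i$ has mass $\alpha$ and is concentrated on $F_S$. For $i\in S$ its marginal density is 1 on $[0,\alpha/s]$ and $(\alpha-\alpha/s)/(1-\alpha/s)<1$ elsewhere. For $j\notin S$ its marginal is at most $\alpha/M_j([0,\alpha/m])<1$ times $M_j$.

The target densities are positive almost everywhere. So there is a $G'\subseteq G$ with $\PP(G')>0$ on which, in each coordinate, the ratio of the marginal density of $\PP$ to the target density is bounded. For small $\varepsilon>0$, every marginal of $\nu+\varepsilon\PP(\,\cdot\cap G')$ is then at most its target, and the total mass is below one. The $m$ residual marginals have equal mass. Adding their product, rescaled to that mass, gives a distribution in $H_S$ with the target marginals. It assigns at least $\alpha+\varepsilon\PP(G')$ to $F_S\cup G$. Hence $F_S$ is saturated.
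\end{proof}

\end{document}
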